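\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\eqp}{\stackrel{P}{\rightarrow}}

\title{A short proof of the limit theorem\\ for Aldous' gossip process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Durrett (2011) studied a continuum version of Aldous'
gossip process. Informed disks grow at constant speed on an
$N\times N$ torus, and new ones start at uniform locations at rate
$N^{-\alpha}$ times the informed area. They showed that for $\alpha<3$
the informed fraction follows a deterministic curve $h$, up to a random
shift of time. We give a short self-contained proof. One second moment
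computation shows that the informed fraction itself satisfies the
integral equation for $h$ up to a small error, and a linear renewal
inequality then gives the theorem. The convergence is uniform over all
times. The asymptotics of the hitting times and of the cover time follow.
\end{abstract}

\section{Introduction}\label{intro}

In the gossip process of \citet{Ald}, information moves across a torus
by passing between neighbors and by occasional jumps to uniformly chosen
sites. Our subject is its continuum version, the ``balloon process'' of
\citet{CD}, a paper we will call CD. The purpose of this note is to give
a simpler proof of their main theorem.

The process lives on $(\mathbb R\bmod N)^2$ and begins with one uniformly
placed center. A center of age $v$ informs the disk of radius
$v/\sqrt{2\pi}$ around it. If $C_t$ is the area of the union of the disks
at time $t$, then new centers appear at rate $N^{-\alpha}C_t$, at uniform
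locations. We assume $\alpha<3$ and \emph{measure both length and time in
units of $N^{\alpha/3}$}. In these units the disks grow at the same speed
as before, centers are born at rate $C_t$, and the torus $\Gamma$ has area
\[
n=N^{2-2\alpha/3}\to\infty .
\]
Let $B(y,v)$ be the disk of a center at $y$ of age $v$, and put
$k(v)=v^2/2$. The area $|B(y,v)|$ is at most $k(v)$, with equality when
$v\le\sqrt n$. We set $C_t=0$ for $t<0$.

The random time shift is defined through the following coupling, which is
the one used in CD. Let $0=s_0<s_1<\cdots$ be the birth times of a
branching process in which an individual of age $v$ gives birth at rate
$k(v)$. Let $X_t=\#\{i:s_i\le t\}$ and
\[
L_t=\int_0^tX_s\,ds,\qquad
A_t=\int_0^tL_s\,ds=\sum_{s_i\le t}k(t-s_i),\qquad
M_t=e^{-t}(X_t+L_t+A_t).
\]
None of these depends on $n$. Independently of the birth times, choose
i.i.d.\ uniform locations $y_i\in\Gamma$. Accept center $0$, and at time
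$s_i$ accept center $i$ with probability $C_{s_i}/A_{s_i}$, where
$C_t\le A_t$ is the area of the union of the accepted disks
$B(y_i,t-s_i)$. The accepted centers have space--time intensity
$C_s\,ds\,dy/n$, so they form the balloon process.

What we need to know about the branching process is the following.

\begin{theorem}\label{th1}
$M_t$ converges a.s.\ and in $L^2$ to a limit $M$ with $EM=1$, $EM^2=8/7$
and $P(M>0)=1$. Moreover, $e^{-t}A_t\to M/3$ a.s., and for $t\ge0$
\begin{equation}\label{Abds}
EA_t\le e^t,\qquad EA_t^2\le2e^{2t},\qquad E(A_t-Me^t/3)^2\le e^t .
\end{equation}
\end{theorem}

Following \citet{BR}, we define the limiting curve by
\[
h(t)=1-E\exp(-Me^t/3).
\]

\begin{lemma}\label{h}
The function $h$ increases from $0$ at $-\infty$ to $1$ at $+\infty$, has
$0<h'\le1$, and satisfies
\begin{gather}
h(t)=1-\exp\biggl(-\int_{-\infty}^t\frac{(t-s)^2}{2}h(s)\,ds\biggr),
\label{heq}\\
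0\le e^t/3-h(t)\le e^{2t}/9.\label{htail}
\end{gather}
\end{lemma}

CD obtain their solution of (\ref{heq}) as a limit of approximate
solutions. Lemma \ref{same} confirms that it is exactly this $h$, and not
a translate. Put
\[
R=\log n-\log M .
\]
The main result is

\begin{theorem}\label{th2}
As $n\to\infty$,
\[
\sup_{s\in\mathbb R}\,\bigl|C_{R+s}/n-h(s)\bigr|\eqp0 .
\]
\end{theorem}

In the original units, $R+s$ is the time
$\psi(s)=N^{\alpha/3}[(2-2\alpha/3)\log N-\log M+s]$, and $C_{R+s}/n$ is
the informed fraction at that time. So Theorem \ref{th2} contains
Theorem~3 of CD, in which the supremum is over $s\le t$ for a fixed $t$.

The next two statements give their Theorems 2 and 4. Let
$\sigma(\ep)=\inf\{t:A_t\ge\ep n\}$ and
$\tau(\ep)=\inf\{t:C_t\ge\ep n\}$, so that $\sigma(\ep)\le\tau(\ep)$.

\begin{corollary}\label{cor}
Let $0<\ep<1$. As $n\to\infty$, $\sigma(\ep)-R\to\log(3\ep)$ a.s.\ and
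$\tau(\ep)-R\eqp h^{-1}(\ep)$. For every $\gamma>0$,
\begin{equation}\label{tausig}
\limsup_{n\to\infty}P\bigl[\tau(\ep)>\sigma((1+\gamma)\ep)\bigr]
\le P\bigl(M\le(1+\gamma)\ep^{1/3}\bigr)+11\ep^{1/3}/\gamma .
\end{equation}
\end{corollary}

\begin{theorem}\label{th3}
The time $T$ at which $\Gamma$ becomes covered satisfies $T/\log n\eqp1$.
In the original units, the cover time divided by $N^{\alpha/3}\log N$
therefore tends to $2-2\alpha/3$ in probability.
\end{theorem}

We know of two earlier approaches. CD follow the branching process until
a fraction $\ep$ of the torus is informed. They then prove upper and
lower laws of large numbers for each later generation of disks, let the
number of generations go to infinity, and finally let $\ep\to0$.
\citet{BR} grow additional processes backward from one and from two random
points. They approximate the probabilities that these meet the forward
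process, and so obtain the conditional mean and variance of the informed
fraction. Their theorem is uniform in time, has an error bound, and holds
on homogeneous manifolds. \citet{BRo} refine this method, using
Stein--Chen approximation, to get a central limit theorem. Thus the limit
theorems above are known, and our contribution is the proof.

We need no laws of large numbers for generations, no backward process and
no Poisson approximation. They are replaced by one estimate,
Lemma \ref{key}, which says that
\begin{equation}\label{idea}
\frac{C_t}{n}=1-\exp\biggl(-\int_0^t\frac{(t-s)^2}{2}\,\frac{C_s}{n}\,ds
\biggr)+O\biggl(\frac{e^{t/2}}{n}\biggr)\qquad\text{in }L^2 .
\end{equation}
The exponent contains the random path $C_s$ itself, so we can subtract
(\ref{heq}) from (\ref{idea}) without first proving that anything is
concentrated. Since $1-e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, the mean
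distance between $C_t$ and $nh(t-R)$ obeys a linear renewal inequality.
That inequality magnifies an error made at time $s$ by at most $e^{t-s}$.
The errors $e^{s/2}$ made after a time $t_0$ therefore add up to
$O(e^{t-t_0/2})$, which is $o(n)$ if $t=\log n+O(1)$ and $t_0\to\infty$.
Before $t_0=\frac23\log n$, both quantities are close to $Me^t/3$.

Several ingredients are borrowed, although we prove all that we use beyond
textbook facts on martingales and point processes. The martingale $M_t$,
the renewal inequality, the mean overlap bound and the plan of the cover
time argument come from CD. Counting overlaps by pairs and deriving
(\ref{heq}) from the branching property are as in \citet{BR}. The
stochastic integral for $M_t$ appears there and in \citet{BRo}, and the
one for $A_t$ is a standard device for Hawkes and branching processes; see
for example \citet{Xu}. For a deterministic birth rate, the exponential in
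(\ref{idea}) is the classical Kolmogorov--Johnson--Mehl--Avrami formula
\citep{Kol}. Combining a martingale estimate with Gronwall's inequality is
the usual route to fluid limits \citep{Kur}, and \citet{BCK} use it after
a branching phase to obtain a random time shift for birth and death
processes. The step we have not found in earlier work is (\ref{idea}),
which opens this route for the spatial model.

Section \ref{sec2} proves Theorem \ref{th1} and Lemma \ref{h}.
Section \ref{sec3} deals with times up to $t_0$. Section \ref{sec4} proves
(\ref{idea}) and Theorem \ref{th2}, and Section \ref{sec5} deduces
Corollary \ref{cor} and Theorem \ref{th3}.

\section{Properties of $A_t$ and of the function $h$}\label{sec2}

The $j$-fold convolution of $k$ on $[0,\infty)$ is
$k^{*j}(t)=t^{3j-1}/(3j-1)!$. With $\omega=e^{2\pi i/3}$, comparing power
series gives
\[
r(t)\equiv\sum_{j\ge1}k^{*j}(t)
=\tfrac13\bigl(e^t+\omega e^{\omega t}+\omega^2e^{\omega^2t}\bigr).
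\]
Hence for $t\ge0$
\begin{equation}\label{rbds}
0\le r(t)\le e^t,\qquad |r(t)-e^t/3|\le2/3 .
\end{equation}

\begin{lemma}\label{ren}
Suppose $u$ and $\beta$ are bounded and measurable on $[a,b]$, and that
$u(t)\le\beta(t)+\int_a^tk(t-s)u(s)\,ds$ there. Then on $[a,b]$
\[
u(t)\le\beta(t)+\int_a^tr(t-s)\beta(s)\,ds ,
\]
with equality if the hypothesis holds with equality. In particular, if
$\beta(t)=ce^{t/2}$ with $c\ge0$, then $u(t)\le2ce^{t-a/2}$.
\end{lemma}

\begin{proof}
Iterate the hypothesis. After $j$ steps the term containing $u$ has
absolute value at most $\sup|u|\,(b-a)^{3j}/(3j)!$, which tends to $0$.
For the last claim use (\ref{rbds}) and
$\int_a^te^{t-s}e^{s/2}\,ds=2e^{t-a/2}-2e^{t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The mean number of individuals of generation $j$ born by time $t$ is
$t^{3j}/(3j)!$, and their mean contribution to $A_t$ is $k^{*(j+1)}(t)$.
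So there is no explosion, and $EA_t=r(t)\le e^t$.

Let $dZ_s=dX_s-A_s\,ds$. Integrals against $dZ$ will include its unit atom
at $0$. Since $X$ jumps by $1$ at rate $A_s$, the process $Z$ is a
martingale with predictable variation $\int_0^tA_s\,ds$. Thus for
deterministic $f$
\begin{equation}\label{iso}
E\biggl(\int_0^\infty f(s)\,dZ_s\biggr)^2
=f(0)^2+\int_0^\infty f(s)^2r(s)\,ds
\end{equation}
whenever the right side is finite. The product rule gives
$M_t=\int_0^te^{-s}\,dZ_s$. This is an $L^2$ bounded martingale with mean
$1$, so it converges a.s.\ and in $L^2$. Since
$\int_0^\infty e^{-2s}k(s)\,ds=1/8$, we get
$EM^2=1+\sum_{j\ge1}8^{-j}=8/7$.

Next, $A_t=\int_0^tk(t-s)\,dZ_s+\int_0^tk(t-s)A_s\,ds$. Applying the
equality case of Lemma \ref{ren} to each path, and using $k+r*k=r$, we
obtain
\[
A_t=\int_0^tr(t-s)\,dZ_s,\qquad\text{while}\qquad
Me^t/3=\int_0^\infty\tfrac13e^{t-s}\,dZ_s .
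\]
By (\ref{iso}) and (\ref{rbds}),
$EA_t^2\le e^{2t}+\int_0^te^{2(t-s)}e^s\,ds\le2e^{2t}$ and
\[
E(A_t-Me^t/3)^2\le\frac49\biggl(1+\int_0^te^s\,ds\biggr)
+\frac19\int_t^\infty e^{2(t-s)}e^s\,ds\le e^t .
\]
By the Borel--Cantelli lemma, $e^{-t}A_t\to M/3$ a.s.\ along the multiples
of any $\delta>0$. As $A_t$ is increasing, letting $\delta\to0$ gives
convergence along all $t$.

Finally, the children of the initial individual are born at the points
$\zeta_1<\zeta_2<\cdots$ of a Poisson process with intensity $k$. We have
$A_t=k(t)+\sum_{\zeta_j\le t}A^j_{t-\zeta_j}$, where the $A^j$ are i.i.d.\
copies of $A$, independent of the $\zeta_j$. If $M^j$ are the corresponding
limits, Fatou's lemma gives $M\ge\sum_je^{-\zeta_j}M^j$. Both sides have
mean $1$, since $\int_0^\infty e^{-v}k(v)\,dv=1$, so
\begin{equation}\label{fix}
M=\sum_{j\ge1}e^{-\zeta_j}M^j\qquad\text{a.s.}
\end{equation}
Thus $M=0$ requires all of the infinitely many $M^j$ to vanish. This has
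probability $0$, because $EM=1$ forces $P(M=0)<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{h}]
Put $Y=Me^t/3$. The first assertions follow from $0<M<\infty$ and
$h'(t)=E(Ye^{-Y})$. Taking expectations in $0\le Y-(1-e^{-Y})\le Y^2/2$
gives (\ref{htail}). By (\ref{fix}) and the exponential formula for a
Poisson process,
\[
1-h(t)=E\prod_{j\ge1}\bigl(1-h(t-\zeta_j)\bigr)
=\exp\biggl(-\int_0^\infty k(v)h(t-v)\,dv\biggr).\qedhere
\]
\end{proof}

The last lemma of this section only matches our definition of $h$ with
that of CD, and is not used afterward. For $0<\ep<1$ and
$t\ge a=\log(3\ep)$, let
\[
g_0(t)=\int_{-\infty}^ak(t-s)\frac{e^s}{3}\,ds
=\ep\bigl[1+(t-a)+(t-a)^2/2\bigr],\qquad f_0(t)=g_0(t)-\ep^{7/6}.
\]
The curve in CD is the common limit as $\ep\to0$ of the continuous
solutions of
\begin{equation}\label{feq}
f(t)=1-(1-p(t))\exp\biggl(-\int_a^tk(t-s)f(s)\,ds\biggr)
\end{equation}
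for the two choices $p=f_0$ and $p=g_0$.

\begin{lemma}\label{same}
For either choice, $|f(t)-h(t)|\le K\ep^{1/6}e^t$ for all $t\ge a$, where
$K$ is an absolute constant.
\end{lemma}

\begin{proof}
Since $p>0$, we have $f(a)>0$, and (\ref{feq}) rules out a first zero of
$f$. So $f>0$. By (\ref{heq}), $h$ solves (\ref{feq}) with $1-p$ replaced
by $e^{-q}$, where $q(t)=\int_{-\infty}^ak(t-s)h(s)\,ds$. By
(\ref{htail}), $0\le g_0-q\le\ep g_0\le g_0^2$, and therefore
\[
|1-p(t)-e^{-q(t)}|\le\ep^{7/6}+2g_0(t)^2\le K\ep^{7/6}e^{(t-a)/2}.
\]
Subtracting the two equations shows that $u=|f-h|$ satisfies the
hypothesis of Lemma \ref{ren} with this last bound as $\beta(t)$. Hence
$u(t)\le2K\ep^{7/6}e^{t-a}\le K\ep^{1/6}e^t$.
\end{proof}

\section{Early behavior of $C_t$}\label{sec3}

We begin by bounding the area lost to overlaps and rejections.

\begin{lemma}\label{overlap}
If $0\le t\le\sqrt n$, then $E(A_t-C_t)\le2e^{2t}/n$.
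\end{lemma}

\begin{proof}
Let $u(t)=E(A_t-C_t)$, and let $\tilde A_t$ be the sum of the areas of the
accepted disks. Centers are rejected at rate $A_s-C_s$, so
\[
E(A_t-\tilde A_t)=\int_0^tk(t-s)u(s)\,ds .
\]
By Bonferroni's inequality, $\tilde A_t-C_t$ is at most the sum of the
areas of the pairwise intersections of accepted disks. Enlarge this sum to
run over all pairs of disks, accepted or not. Given the birth times of the
branching process, the $y_i$ are independent and uniform, so the pair
$i<j$ contributes $k(t-s_i)k(t-s_j)/n$ on average. Thus
\[
E(\tilde A_t-C_t)\le EA_t^2/(2n)\le e^{2t}/n .
\]
Adding the two displays and using Lemma \ref{ren} gives
$u(t)\le(e^{2t}+\int_0^te^{t-s}e^{2s}\,ds)/n\le2e^{2t}/n$.
\end{proof}

For $t\in\mathbb R$ define
\[
H_t=nh(t-R),\qquad\Delta(t)=E|C_t-H_t| .
\]
Recall that $t_0=\frac23\log n$. We may assume $n\ge1$, so that
$0\le t_0\le\sqrt n$.

\begin{lemma}\label{early}
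If $t\le t_0$, then $\Delta(t)\le4e^{t/2}$.
\end{lemma}

\begin{proof}
Since $e^{t-R}=Me^t/n$, (\ref{htail}) gives
$0\le Me^t/3-H_t\le M^2e^{2t}/(9n)$. For $t<0$ it follows that
$\Delta(t)=EH_t\le e^t/3$. For $0\le t\le t_0$, Lemma \ref{overlap} and
(\ref{Abds}) give
\begin{align*}
\Delta(t)&\le E(A_t-C_t)+E|A_t-Me^t/3|+E(Me^t/3-H_t)\\
&\le2e^{2t}/n+e^{t/2}+e^{2t}/n ,
\end{align*}
and $e^{2t}/n\le e^{t/2}$ by the choice of $t_0$.
\end{proof}

\section{Convergence of $C_t$ to the limiting curve}\label{sec4}

Let $\phi(x)=n(1-e^{-x/n})$. Here is the precise form of (\ref{idea}).

\begin{lemma}\label{key}
If $0\le t\le\sqrt n$, then
\[
E\biggl[C_t-\phi\biggl(\int_0^tk(t-s)C_s\,ds\biggr)\biggr]^2\le12e^t .
\]
\end{lemma}

\begin{proof}
Fix $t$. The idea is to give each disk, at the moment of its birth, the
size it will have at time $t$. For $0\le s\le t$ let
\[
\mathcal U_s=\Gamma\setminus\bigcup_{i\text{ accepted},\ s_i\le s}
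B(y_i,t-s_i),\qquad U_s=|\mathcal U_s| .
\]
This set is known at time $s$, and $U_0=n-k(t)$, $U_t=n-C_t$. We compare
$U_s$ with
\[
V_s=n\exp\biggl(-\int_0^s\mu_v\,dv\biggr),\qquad\text{where }
\mu_s=k(t-s)C_s/n .
\]
If $D_s=U_s-V_s$, then $D_0=-k(t)$, and the quantity to be bounded is
$ED_t^2$.

Between births, $D_s$ has derivative $\mu_sV_s$. A center accepted at time
$s$ and location $y$ lowers $D$ by
$J_s(y)=|\mathcal U_{s-}\cap B(y,t-s)|\le k(t-s)$. Such centers have
intensity $C_s\,ds\,dy/n$, and Fubini's theorem gives
\[
\frac{C_s}{n}\int_\Gamma J_s(y)\,dy=\frac{C_s}{n}\,k(t-s)U_{s-}
=\mu_sU_{s-},
\]
whatever the shape of $\mathcal U_{s-}$. We now compensate the jumps of
$D^2$, which is legitimate because $|D_s|$ and the total jump rate are at
most $n$:
\begin{align*}
ED_t^2&=k(t)^2+E\int_0^t\biggl[2D_s\mu_sV_s+\frac{C_s}{n}\int_\Gamma
\bigl(J_s(y)^2-2D_sJ_s(y)\bigr)\,dy\biggr]ds\\
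&\le k(t)^2+E\int_0^t\bigl[-2\mu_sD_s^2+k(t-s)^2C_s\bigr]\,ds .
\end{align*}
Drop the negative term and use $EC_s\le EA_s\le e^s$ to get
\[
ED_t^2\le\frac{t^4}{4}+e^t\int_0^\infty\frac{v^4}{4}e^{-v}\,dv
\le6e^t+6e^t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Equation (\ref{heq}) is invariant under translation, so for every value
of $R$
\[
H_t=\phi\biggl(\int_{-\infty}^tk(t-s)H_s\,ds\biggr).
\]
The function $\phi$ is $1$-Lipschitz on $[0,\infty)$, and $C_s=0$ for
$s<0$. So Lemma \ref{key} implies that for $t_0\le t\le\sqrt n$
\[
\Delta(t)\le4e^{t/2}+\int_{-\infty}^tk(t-s)\Delta(s)\,ds .
\]
By Lemma \ref{early}, the part of the integral with $s\le t_0$ is at most
$4e^{t/2}\int_0^\infty k(v)e^{-v/2}\,dv=32e^{t/2}$. Lemma \ref{ren} with
$a=t_0$ and $c=36$ now yields
\begin{equation}\label{rate}
\Delta(t)\le72e^{t-t_0/2}=72n^{-1/3}e^t\qquad\text{for }t_0\le t\le\sqrt n .
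\end{equation}

It remains to pass from fixed times to the supremum. Put
$F_n(x)=C_{\log n+x}/n$ and $F(x)=h(x+\log M)$. For fixed $x$ and large
$n$, (\ref{rate}) says that $E|F_n(x)-F(x)|\le72e^xn^{-1/3}$. Both
functions are nondecreasing with values in $[0,1]$, and $F$ is
$1$-Lipschitz. Hence for every integer $m\ge1$
\[
\sup_{x\in\mathbb R}|F_n(x)-F(x)|\le\max_{|j|\le m^2}|F_n(j/m)-F(j/m)|
+\frac1m+F(-m)+1-F(m).
\]
Take expectations, let $n\to\infty$, and then let $m\to\infty$. Since $F$
does not depend on $n$ and $0<M<\infty$, bounded convergence shows that
the mean of the left side tends to $0$. The substitution $s=x+\log M$
turns the left side into the supremum in the theorem.
\end{proof}

\section{Hitting times and the cover time}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor}]
For any $\ep>0$ we have $A_{\sigma(\ep)}=\ep n$ and
$\sigma(\ep)\to\infty$. So $\ep ne^{-\sigma(\ep)}\to M/3$ a.s.\ by
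Theorem \ref{th1}, which is the first claim. The second follows from
Theorem \ref{th2}, as $h$ is continuous and strictly increasing.

By these two limits, the left side of (\ref{tausig}) is $0$ whenever
$h(\log(3(1+\gamma)\ep))>\ep$. This is the case if $\ep\le1/11$ and
$\gamma\ge2\ep$, because with $x=\ep+2\ep^2$ the bound (\ref{htail}) gives
$h(\log(3x))\ge x-x^2>\ep$. In the remaining cases the right side of
(\ref{tausig}) is at least $1$. That is clear if $\gamma<2\ep$, and if
$\ep>1/11$, then Markov's inequality gives
\[
P\bigl(M>(1+\gamma)\ep^{1/3}\bigr)\le\ep^{-1/3}/\gamma
\le11\ep^{1/3}/\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\tau=\tau(1/2)$. Then $T\ge\tau$, and $\tau/\log n\eqp1$ by
Corollary \ref{cor}. After the stopping time $\tau$, centers arrive at
rate $C_s/n\ge1/2$ per unit area. They can therefore be coupled to contain
a Poisson process of intensity $1/2$ on $\Gamma\times(\tau,\infty)$. Let
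$v=(24\log n)^{1/3}$, which is at most $\sqrt n$ for large $n$. A given
point is uncovered at time $\tau+v$ with probability at most
\[
\exp\biggl(-\frac12\int_0^vk(s)\,ds\biggr)=e^{-v^3/12}=n^{-2}.
\]
Take a square grid in $\Gamma$ with $\lceil\sqrt n\,\rceil^2\le4n$ points.
With probability at least $1-4/n$, all of them are covered at time
$\tau+v$. Every point of $\Gamma$ is within distance $1/\sqrt2$ of the
grid, and radii grow by this amount in time $\sqrt\pi$. Hence
$P(\tau\le T\le\tau+v+\sqrt\pi)\to1$, and $v=o(\log n)$.
\end{proof}

\end{document}
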